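# SOBOLEV TESTS OF UNIFORMITY ON UNKNOWN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

Tests of the hypothesis that a sample is uniformly distributed on an unknown $m$-dimensional $C^k$ submanifold of Euclidean space are considered. The exponent of the minimax separation rate is found for every $m$, every $k\ge2$ and every dual Hölder metric, and one data-driven test attains it in all these metrics. On manifolds of positive reach, smooth Sobolev tests lose no local power through ignorance of the manifold if $m\le6$, whereas for $m\ge7$ no test detects all departures of order $n^{-1/2}$.

**1. Introduction.** Giné's [8] Sobolev tests compare the sample mean of a Hilbert-valued function with its mean under the uniform distribution on a compact Riemannian manifold $M$. Jupp [10] showed how the data can choose among these tests. Both constructions take $M$ as given, and in practice they are confined to the few manifolds on which the necessary integrals are available. For a general point cloud, however, the manifold is no better known than the density. This paper determines how well uniformity can be tested when $M$ too must be learned from the sample.

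The alternatives considered are all densities that are bounded above and below. Their distance from uniformity is measured in the dual of the Hölder space $C^\gamma$. On a known domain of dimension $m$, the smallest distance that can always be detected is $n^{-\min\{1/2,\,2\gamma/m\}}$, up to logarithms; see Ingster [9] and Tang and Yang [16] for results of this type. The main result here is that on an unknown $C^k$ manifold it is $n^{-\kappa+o(1)}$, where

$$\kappa=\min\Big\{\frac12,\frac{2\gamma}m,\kappa_*\Big\},\qquad \kappa_*=\min\Big\{\frac{2k}m,\ \frac{2(k-1)}m+\frac{2(k-1)}{m+4(k-1)}\Big\}.\tag{1.1}$$

The first term in $\kappa_*$ arises because a rough density can be confounded with the position of the manifold. The second arises because small wrinkles carry volume that the sample barely reveals. When $\kappa_*>1/2$, Sobolev statistics can be centred from the data without changing their asymptotic behaviour.

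Tests of uniformity on an unknown full-dimensional support were proposed by Berrendero, Cuevas and Pateiro-López [4]. The discrete analogue was studied by Batu and Canonne [3] and by Diakonikolas, Kane and Stewart [5]. Arias-Castro, Pelletier and Saligrama [2] and Tang and Yang [15] treat two-sample problems on unknown manifolds, in which the volume measure need not be estimated. The closest earlier work is that of Divol [6], who used the local polynomials of Aamari and Levrard [1] to estimate the volume measure at the rate $(\log n/n)^{k/m}$, which is minimax in Wasserstein distance up to logarithms. Substituting that estimate into a test guarantees only a separation of order $n^{-k/m}$, which can be as large as the square root of the optimal one.

The estimate used here is essentially Divol's, with linear and quadratic corrections in the spirit of Robins et al. [13]. Differencing close pairs, and hiding such differences behind a coarser random function, are ideas from variance estimation with random design; see Shen et al. [14]. The use of wrinkles to add volume goes back to Nash [12].

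The tests are constructed in Section 2. Their asymptotic properties and the matching lower bound are established in Section 3, and Section 4 treats special cases. One technical proof is deferred to the Appendix.

## 2. Data-driven tests on an unknown manifold.

2.1. *The testing problem.* For $q>0$, the $C^q$ norm bounds the derivatives of order less than $q$ and the Hölder seminorm, with exponent $q-\lceil q\rceil+1$, of the highest of them. Thus a $C^2$ function has a Lipschitz gradient.

Fix integers $1\le m<D$, a real number $k\ge2$, and constants $r_0,L>0$ and $\Lambda\ge2$. Put $\beta=k-1$. Let $\mathcal M_k$ consist of the compact connected $m$-dimensional submanifolds $M$ of the unit ball of $\mathbb R^D$, without boundary, that have the following property. For each $x\in M$, the manifold coincides in $B(x,r_0)$ with the graph, over the tangent space at $x$, of a function of $C^k$ norm at most $L$. Their volumes are bounded above and below.

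Write $\mu_M$ for the uniform distribution on $M$, and put $\theta=1/\mathrm{vol}(M)$. The model $\mathcal P_k$ consists of the distributions

$$P=(1+w)\mu_M,\qquad M\in\mathcal M_k,\quad \Lambda^{-1}\le1+w\le\Lambda .$$

The null hypothesis is that $w=0$, with $M$ unspecified. Write $Q(\varphi)=\int\varphi\,dQ$ and define

$$d_\gamma(P,\mu_M)=\sup\{(P-\mu_M)(\varphi):\|\varphi\|_{C^\gamma(\mathbb R^D)}\le1\},\qquad\gamma>0 .$$

If $M$ were known, a map $\mathbf t$ into a Hilbert space would give the Sobolev statistic

$$T_n=n\|P_n(\mathbf t)-\mu_M(\mathbf t)\|^2,\tag{2.1}$$

where $P_n$ is the empirical distribution.

The notation $a\lesssim b$ means that $a\le Cb$, and $a\preceq b$ means that $a\le C(\log n)^Cb$, with $C$ depending only on the model and on $\gamma$. The tests use $m$ and $k$, but not $r_0,L,\Lambda$ or $\gamma$.

2.2. *Local charts.* Since only constants are affected, suppose that there are three independent samples of size $n$. The first is called the pilot sample. Let $\ell$ be a power of 2 with $\ell^m\asymp(\log n)^2/n$, and put $\varepsilon=\ell^\beta$.

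With probability tending to 1, uniformly over $\mathcal P_k$, every point of $M$ lies within $\ell(\log n)^{-1/(2m)}$ of a pilot point. In the analysis of the tests, the pilot sample is fixed and has this property, and expectations are conditional on it. If any step below cannot be carried out, the test rejects.

Choose a maximal $\ell$-separated set $o_1,\dots,o_N$ of pilot points. Then $N\asymp\ell^{-m}$, and the balls $B(o_j,10\ell)$ have bounded overlap. For each $j$, take an $m$-plane through $o_j$ that minimizes the largest distance to the pilot points in $B(o_j,10\ell)$. Write the points of this ball as $o_j+\ell(z,y)$, with $z$ in the plane and $y$ normal to it. Let $\hat U$ be a polynomial of degree less than $k$ that minimizes the largest value of $|y-\hat U(z)|$ over the pilot points in the ball with $|z|\le9$. The index $j$ is suppressed where possible.

LEMMA 2.1. *In each chart $M$ is a graph $y=U(z)$. On $|z|\le9$, the residual $R=U-\hat U$ satisfies*

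$$\|U\|_{C^k}\lesssim\ell,\qquad\|R\|_{C^k}\lesssim\varepsilon,$$

*and the coefficients of $\hat U$ are $O(\ell)$.*

PROOF. The pilot points in the ball are within $O(\ell^2)$ of the tangent plane at $o_j$, and hence of the fitted plane. They include points $o_j+\ell v_i+o(\ell)$, where $v_1,\dots,v_m$ is an orthonormal tangent frame. The angle between the planes is therefore $O(\ell)$. The inverse function theorem and rescaling show that $U$ exists, that $\|U\|_{C^k}\lesssim\ell$, and that $U$ differs from its Taylor polynomial by $O(\varepsilon)$ in $C^k$. That polynomial differs from $\hat U$ by $O(\varepsilon)$ on an $o(1)$-dense set, and so the coefficients of the difference are $O(\varepsilon)$. □

Let $\mathcal J(A)=\det(I+A'A)^{1/2}$. The true and fitted volume elements are $J=\mathcal J(\nabla U)$ and $J_0=\mathcal J(\nabla\hat U)$. Since $\mathcal J(A)=1+\frac12|A|^2+O(|A|^4)$ is analytic,

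$$J=1+O(\ell^2),\qquad J-J_0=D\mathcal J(\nabla\hat U)\cdot\nabla R+\tfrac12|\nabla R|^2+O(\ell^{2k})=O(\ell^k).\tag{2.2}$$

Take a smooth $\psi_0\ge0$ that equals 1 on $[0,3]$ and vanishes on $[4,\infty)$. The functions

$$\chi_j(x)=\psi_0(|x-o_j|/\ell)\Big/\sum_i\psi_0(|x-o_i|/\ell)$$

form a partition of unity within distance $\ell$ of $M$.

2.3. *Estimating the uniform distribution.* For a smooth function $\varphi$, let $G(z,y)$ be $\varphi\chi_j$ written in chart $j$, and put $G_0(z)=G(z,\hat U(z))$. The plug-in estimates are

$$\hat\nu(\varphi)=\ell^m\sum_j\int G_0J_0\,dz,\qquad\hat V=\hat\nu(1),\qquad\mu_0=\hat\nu/\hat V .$$

Put $c(\varphi)=\mu_M(\varphi)-\theta\hat\nu(\varphi)$. Then

$$\mu_M(\varphi)=c(\varphi)+\{1-c(1)\}\mu_0(\varphi),\tag{2.3}$$

so that it remains to estimate $c$.

Choose a smooth even function $K$, supported in the unit ball of $\mathbb R^m$, such that $\int K(y)yy'\,dy=I$ and all other moments of order at most $2k+1$ vanish. For $0<h\le1$, define

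$$s_j(z)=G(z,U(z))-G_0(z)-J_0^{-1}\,\mathrm{div}\{G_0\,D\mathcal J(\nabla\hat U)\}\cdot R(z),$$

$$p_j(z,z')=\frac{G_0(z)+G_0(z')}{4h^{m+2}}\,K\Big(\frac{z-z'}h\Big)\,|R(z)-R(z')|^2 .$$

These can be evaluated at observations, because an observation reveals both $z$ and $U(z)$. From the second sample, form

$$C(\varphi)=\sum_j\Big\{\frac1n\sum_is_j(z_i)+\frac{\hat V}{\ell^mn(n-1)}\sum_{i\ne i'}p_j(z_i,z_{i'})\Big\},$$

where the inner sums are over the observations in chart $j$. In view of (2.3), put

$$\hat\mu_h(\varphi)=C(\varphi)+\{1-C(1)\}\mu_0(\varphi).$$

A rough density biases $C$. The bias is harmless under the following condition, which can itself be tested. Let $w_j$ be $w$ written in chart $j$ and set to zero for $|z|>6$. Let $\Gamma$ be an even Schwartz function whose Fourier transform equals 1 on $|\xi|\le2$, and put $\Gamma_u=u^{-m}\Gamma(\cdot/u)$. The condition is that, for all dyadic $u\le1$,

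$$\Big(\frac1N\sum_j\|\Gamma_u*w_j\|_2^2\Big)^{1/2}\le(\log n)^2\,b(u),\qquad b(u)=\ell^k+n^{-1/4}u^{-m/4}.\tag{2.4}$$

Put $q_0=\lceil10(k+m)\rceil$. Say that $\varphi$ has *scale* $\Delta$ and *sizes* $A_j$ if $|\nabla^i\varphi|\le A_j\Delta^{-i}$ on $B(o_j,5\ell)$ for all $i\le q_0$. Define

$$e(\Delta,h)=\ell^k\Delta^{-1}(\ell^k+n^{-1/4})+\varepsilon^2h^{2\beta}.$$

PROPOSITION 2.2. *Let $\varphi$ have scale $\Delta\in[\ell,1]$ and sizes $A_j$, and let $n^{-1/(m+4\beta)}\le h\le1$.*

(a) *For every $P$ in $\mathcal P_k$, and also for Hilbert-valued $\varphi$,*
$$E\|C(\varphi)-EC(\varphi)\|^2\lesssim n^{-1}(\varepsilon^2+\varepsilon^4h^{-m})\,\ell^m\sum_jA_j^2 .$$

(b) *If $w=0$ then $|EC(\varphi)-c(\varphi)|\lesssim e(\Delta,h)\,\ell^m\sum_jA_j$.*

(c) *If (2.4) holds then $|EC(\varphi)-c(\varphi)|\preceq e(\Delta,h)\max_jA_j$.*

The proof is given in the Appendix.

2.4. *The data-driven test.* Let $B$ be a tensor product of compactly supported Daubechies scaling functions with $q_0$ bounded derivatives, and put $B_{\Delta,a}(x)=B(x/\Delta-a)$ for $a\in\mathbb Z^D$. For dyadic $\Delta\in[\ell,1]$, define

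$$h_\Delta=(n\Delta^{m/2})^{-1/(m+4\beta)},\qquad\tau_\Delta=e(\Delta,h_\Delta)+n^{-1/2}\Delta^{-m/4},$$

$$Y_\Delta=\big(\Delta^{-m/2}(P_n-\hat\mu_{h_\Delta})(B_{\Delta,a})\big)_a .$$

Here $a$ runs over the $O(\Delta^{-m})$ indices for which the support of $B_{\Delta,a}$ meets some $B(o_j,5\ell)$.

Scales finer than $\ell$ are examined within the charts. For dyadic $u\in[n^{-1/m},1]$, put

$$v_j=\frac1{n\ell^m}\sum_{i:|z_i|\le6}\frac{\delta_{z_i}}{J_0(z_i)}-\frac{\mathbf 1(|z|\le6)}{\hat V}\,dz,\qquad Z_u=N^{-1/2}(\Gamma_u*v_j)_j\in L^2(\mathbb R^m)^N .$$

Compute $Y_\Delta,Z_u$ from the second sample and $Y'_\Delta,Z'_u$ from the third. Their inner products are Sobolev statistics with the diagonal terms removed. The data select the scale through

$$S=\max\Big\{\max_\Delta\frac{\langle Y_\Delta,Y'_\Delta\rangle}{\tau_\Delta^2},\ \max_u\frac{\langle Z_u,Z'_u\rangle}{b(u)^2}\Big\},$$

and uniformity is rejected if $S>(\log n)^3$.

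Informally, the results of the next section are as follows:

(i) the test seldom rejects a uniform distribution, whatever the manifold;

(ii) it detects every alternative at distance slightly more than $n^{-\kappa}$;

(iii) no test improves the exponent $\kappa$;

(iv) if $\kappa_*>1/2$, then $\hat\mu$ can replace $\mu_M$ in (2.1).

These are made precise in Theorems 3.1–3.4.

## 3. Asymptotic properties.

THEOREM 3.1. *Under uniformity, $P(S>(\log n)^3)\to0$, uniformly over $M\in\mathcal M_k$.*

PROOF. First consider any $P$ in $\mathcal P_k$. The function $\varphi=\sum_a\alpha_aB_{\Delta,a}$ has scale $\Delta$ and sizes that satisfy $\ell^m\sum A_j^2\lesssim\Delta^m\sum\alpha_a^2$. The same bound holds for $P(\varphi^2)$ and $\mu_0(\varphi)^2$. Applying Proposition 2.2(a) to $\varphi$ and to 1 shows that the covariance operator $\Sigma$ of $Y_\Delta$ satisfies

$$\|\Sigma\|\lesssim\sigma^2,\qquad\mathrm{tr}\,\Sigma\lesssim\sigma^2\Delta^{-m},\tag{3.1}$$

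with $\sigma^2=n^{-1}(1+\varepsilon^4h_\Delta^{-m})$. The choice of $h_\Delta$ gives

$$\sigma^2\Delta^{-m/2}=n^{-1}\Delta^{-m/2}+\varepsilon^4h_\Delta^{4\beta}\le\tau_\Delta^2 .$$

For $Z_u$, the bounded overlap of the charts, the bound $\|\Gamma_u*f\|_2\lesssim\|f\|_2$ and the relation $\|\Gamma_u\|_2^2\asymp u^{-m}$ give (3.1) with $\sigma^2=1/n$ and $\Delta=\ell u$. In this case $\sigma^2\Delta^{-m/2}\lesssim b(u)^2$.

Let $(Y,Y')$ be any of these $O(\log n)$ pairs, and let $\tau$ be the corresponding $\tau_\Delta$ or $b(u)$. Then $\langle Y,Y'\rangle$ has mean $\|EY\|^2$ and variance

$$2\langle EY,\Sigma\,EY\rangle+\mathrm{tr}\,\Sigma^2\lesssim\tau^2\|EY\|^2+\tau^4 .$$

By Chebyshev's inequality, with probability $1-O(1/\log n)$ all the pairs satisfy

$$\big|\langle Y,Y'\rangle-\|EY\|^2\big|\le\tfrac12\|EY\|^2+O\big((\log n)^2\tau^2\big).\tag{3.2}$$

By (2.2) and the bound on $s_j$ in (A.1), $\theta\hat V=1+O(\ell^k)$, and

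$$Ev_j\ \text{ has density }\ \theta w_j+O(\ell^k)\ \text{ on }|z|\le6.\tag{3.3}$$

Now let $w=0$. Then $\|EZ_u\|\lesssim\ell^k\le b(u)$. By (2.3) and Proposition 2.2(b), each coordinate of $EY_\Delta$ is $O(\Delta^{m/2}\tau_\Delta)$, and so $\|EY_\Delta\|\lesssim\tau_\Delta$. Thus (3.2) gives $S\lesssim(\log n)^2$. □

THEOREM 3.2. *For every $\gamma>0$ there is a constant $a$ such that $P(S>(\log n)^3)\to1$, uniformly over the $P$ in $\mathcal P_k$ with*

$$d_\gamma(P,\mu_M)\ge n^{-\kappa}(\log n)^a .$$

PROOF. Since $d_\gamma\lesssim d_k$ for $\gamma>k$, it may be assumed that $\gamma\le k$. It suffices to show that (3.2) and $S\le(\log n)^3$ together imply $d_\gamma\preceq n^{-\kappa}$.

Under these conditions, $\|EY\|\lesssim(\log n)^{3/2}\tau$ for every pair. By (3.3), condition (2.4) holds for $u\ge n^{-1/m}$ when $n$ is large. It holds for smaller $u$ because then $b(u)\ge1$. Apply Proposition 2.2(c) to 1 and to $\sum_a\pm B_{\Delta,a}$, with arbitrary signs. Together with (2.3) and the Cauchy–Schwarz inequality, this gives

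$$\sum_a|(P-\mu_M)(B_{\Delta,a})|\preceq\|EY_\Delta\|+e(\Delta,h_\Delta)\preceq\tau_\Delta.\tag{3.4}$$

Let $\|\varphi\|_{C^\gamma}\le1$. The wavelet projections are local and reproduce polynomials of degree less than $k$ (see Chapter 2 of [11]). Consequently,

$$\varphi=\sum_{\ell\le\Delta\le1}\sum_a\alpha_{\Delta,a}B_{\Delta,a}+\varphi_0,\qquad|\alpha_{\Delta,a}|\lesssim\Delta^\gamma,\qquad\|\varphi_0(\ell\,\cdot)\|_{C^\gamma}\lesssim\ell^\gamma .$$

In chart $j$, the restriction of $\varphi_0\chi_jJ_0$ to $M$ has $C^\gamma$ norm $O(\ell^\gamma)$. It follows from (2.2) and Lemma A.1(i) of the Appendix that $|\mu_M(\varphi_0w)|\preceq\ell^\gamma(\ell^\gamma+n^{-1/4})$. Combining this with (3.4) yields

$$d_\gamma(P,\mu_M)\preceq\sum_{\ell\le\Delta\le1}\Delta^\gamma\tau_\Delta+\ell^\gamma(\ell^\gamma+n^{-1/4}).$$

Each term of $\Delta^\gamma\tau_\Delta$ is a multiple of a power of $\Delta$, and so is largest at $\Delta=1$ or $\Delta=\ell$. Since $\gamma\le k\le2\beta$ and $\ell^\gamma n^{-1/4}\le\ell^{2\gamma}+n^{-1/2}$, evaluation at these two points gives

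$$d_\gamma(P,\mu_M)\preceq n^{-1/2}+\ell^{2\gamma}+\varepsilon^2n^{-2\beta/(m+4\beta)}\preceq n^{-\kappa}.\qquad\square$$

The next theorem shows that the exponent cannot be improved.

THEOREM 3.3. *Let $r_0$ be small enough and $L$ large enough, depending only on $m$ and $k$. For every $\gamma>0$, every $a>0$ and every sequence of tests $\phi_n$,*

$$\liminf_{n\to\infty}\Big\{\sup_{w=0}E\phi_n+\sup_{d_\gamma(P,\mu_M)\ge n^{-\kappa-a}}E(1-\phi_n)\Big\}\ge1 .$$

*If $\kappa_*<1/2$, the same is true when the second supremum is over the $P$ whose mean vector is at least $n^{-\kappa_*-a}$ from that of $\mu_M$.*

PROOF. Let $M_0$ be a smooth closed hypersurface of $\mathbb R^{m+1}$ in the ball of radius $1/2$. Choose it to contain a cube $Q$ in the hyperplane $x_{m+1}=0$ on which $x_1-\mu_{M_0}(x_1)$ is bounded below by a positive constant. Suppose that $Q$ is replaced by the graph of a function that is supported in its interior, has $C^k$ norm at most 1, and tends to zero in $C^1$. The resulting manifold belongs to $\mathcal M_k$ for large $n$. A linear function agrees on the unit ball with a member of $C^\gamma$, and so separation of mean vectors implies separation in $d_\gamma$.

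The exponent $1/2$ is obtained on $M_0$ by taking $w=n^{-(1+a)/2}\{x_1-\mu_{M_0}(x_1)\}$, for which $n\mu_{M_0}(w^2)\to0$.

For the other exponents, two priors are placed on finite measures $\nu$ of mass at least $\mathrm{vol}(M_0)/2$, and $P$ is the normalization of $\nu$. Under the first prior, $\nu$ is a volume measure. Under the second, $P$ is separated from uniformity with probability tending to 1. Put $n'=4n/\mathrm{vol}(M_0)$. With probability tending to 1, a Poisson process of intensity $n'\nu$ contains a sample of size $n$ from $P$. It is therefore enough to show that the total variation distance between the two mixtures of Poisson processes tends to zero.

In both constructions, $Q$ is divided into independent cubical cells, whose side is denoted by $\ell$ within this proof. Each cell has coordinates $z\in(0,1)^m$. Put $\lambda=n'\ell^m$ and $\varepsilon=\ell^\beta$, and fix a nonzero smooth $\psi\ge0$ with compact support in $(0,1)^m$ and small $C^k$ norm. Outside $Q$, $\nu$ is the volume measure of $M_0$.

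*Confounding of density and position.* Suppose that $\min(\gamma,k)<m/4$, and take $\ell\asymp n^{-2/m}/\log n$. Over each cell the manifold has height $\eta\ell^k\psi(z)$, where $\eta=\pm1$.

Under the first prior, $\eta=1$ with probability $5/8$ and $\nu=\mathrm{vol}$. Under the second, the signs are equally likely and $\nu=(1+\eta/4)\,\mathrm{vol}$ on the cell. The two point processes on a cell have the same mean measure, and their second factorial moments are $O(\lambda^2)$. They are therefore within $O(\lambda^2)$ in total variation. The sum of these distances over the cells is $O(n^2\ell^m)$, which tends to zero.

Under the second prior, $\nu-\mathrm{vol}$ has total mass $O_P(\ell^{m/2})=o_P(1/n)$. Its integral against $x_{m+1}$ is of order $\ell^k$. Its integral against the function that equals $\eta\ell^\gamma\psi(z)$ over each cell is of order $\ell^\gamma$, and this function has bounded $C^\gamma$ norm. This gives the exponents $2k/m$ and $2\gamma/m$.

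*Hidden wrinkles.* Suppose that $2\beta/m+2\beta/(m+4\beta)<1/2$. Then $m>4\beta\ge4$. Fix a small $a'>0$ and an integer $n_0>1/a'$. Take $\lambda\asymp n^{-a'}$ and $h\asymp n^{-1/(m+4\beta)}$, so that $\ell=o(h)$.

Divide the core $[1/4,3/4]^m$ of a cell into cubes of side $h$, called sites. Let $\zeta$ be smooth, equal to 1 on the core, and compactly supported in the cell. Let $q_\xi$ be the polynomial of degree at most $n_0$ with coefficient vector $\xi$. Give $\xi$ the density $g^4$, where $g\ge0$ is smooth and compactly supported.

On a site with corner $z^0$, put $\tilde z=(z-z^0)/h$ and define the phase

$$\vartheta(z)=\vartheta^0+\omega\tilde z_1 .$$

The $\vartheta^0$ of the different sites are independent and uniform on the circle. The constant $\omega$ is 0 for the first prior and 1 for the second. The height of the manifold is

$$c_1\ell^k\{\zeta(z)q_\xi(z)+h^k\psi(\tilde z)\cos\vartheta(z)\},$$

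where the second term is absent outside the core, and $c_1>0$ is small enough to make the $C^k$ norm at most 1. Under both priors, let $\nu$ have element $\ell^mI\,dz$, where

$$I=\big\{1+c_1^2\varepsilon^2|\nabla(\zeta q_\xi)(z)+h^\beta(\nabla\psi)(\tilde z)\cos\vartheta(z)|^2\big\}^{1/2}.$$

Finally, multiply the prior on each cell by $\exp(\lambda\int I\,dz)$ and renormalize. This changes its density by a bounded factor.

If $\omega=0$, then $I$ is the volume element $J$, and so $P$ is exactly uniform. If $\omega=1$, then $J=I$ outside the core, while on the core

$$J-I=\tfrac12c_1^2\varepsilon^2\big[h^{2\beta}\psi^2\sin^2\vartheta-2h^\beta\psi\sin\vartheta\,(\partial_1q_\xi+h^\beta\partial_1\psi\cos\vartheta)\big]+O(\varepsilon^4h^\beta).$$

Before the reweighting, and given $\xi$, the expression in square brackets has mean $\frac12h^{2\beta}\psi^2$, is $O(h^\beta)$, and is independent between sites. Its integral over a cell, against any fixed bounded weight, has standard deviation $O(h^{\beta+m/2})=o(h^{2\beta})$. After the reweighting, the deviation is still $o(h^{2\beta})$ in mean.

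Use the weights 1 and $x_1-\mu_{M_0}(x_1)$, sum over the cells, and note that $\mu_M(x_1)\to\mu_{M_0}(x_1)$. With probability tending to 1, this gives

$$|(P-\mu_M)(x_1)|\gtrsim\varepsilon^2h^{2\beta}\asymp n^{-2\beta(1+a')/m-2\beta/(m+4\beta)}.\tag{3.5}$$

It remains to compare the distributions of the observations in a cell. The reweighting cancels the exponential factor in the Poisson likelihood. Thus each distribution is the normalization of a measure $\mathcal N_\omega$ of mass at least 1, whose part with $r$ points is

$$\frac{\lambda^r}{r!}\,E\Big[\prod_{i=1}^rI(z_i)\,\delta_{\text{heights at }z_1,\dots,z_r}\Big]\,dz_1\cdots dz_r .$$

Here $E$ refers to the prior before reweighting. Let $H$ denote Hellinger distance. Normalization multiplies $H^2(\mathcal N_0,\mathcal N_1)$ by at most 4.

Configurations with $r>n_0$ have mass $O(\lambda^{n_0+1})$. Those in which more than one pair of points shares a site have mass $O(\lambda^3h^{2m})$. If no two points share a site, then the phases $\vartheta(z_i)$ are independent and uniform for both values of $\omega$, and the two measures agree.

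In the remaining configurations exactly one pair, say $z_1,z_2$, shares a site. Replacing $\prod I(z_i)$ by 1 costs $O(\varepsilon^4)$ in $H^2$ for each such configuration. Condition on the phases at the other points. For $i=1,2$, let $l_i$ be the coefficient vector of

$$\prod_{i'\ne i}\frac{\langle z-z_{i'},\,z_i-z_{i'}\rangle}{|z_i-z_{i'}|^2},$$

which equals 1 at $z_i$ and vanishes at the other points. All $r$ heights are a function, not depending on $\omega$, of $\xi+\delta$, where

$$\delta=h^k\sum_{i=1,2}\psi(\tilde z_i)\cos\vartheta(z_i)\,l_i .$$

For both values of $\omega$, the vector $\delta$ is independent of $\xi$ and symmetrically distributed, as is seen by adding $\pi$ to $\vartheta^0$. It follows that

$$H^2(\xi+\delta,\xi)\lesssim\sup|\delta|^4.\tag{3.6}$$

To verify (3.6), convexity allows $\delta$ to take only two opposite values. Put $g_\pm=g(\cdot\pm\delta)$, $A=(g_+^2+g_-^2)/2$ and $A'=(g_+^2-g_-^2)/2$. The square root of the density of $\xi+\delta$ is $(A^2+A'^2)^{1/2}$. Since $A'^2\lesssim|\delta|^2A$, this equals $A+O(|\delta|^2)=g^2+O(|\delta|^2)$, and it is supported on a set of bounded measure. This proves (3.6).

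Now $|l_i|\lesssim\prod_{i'\ne i}|z_i-z_{i'}|^{-1}$, and $|z|^{-4}$ is locally integrable because $m>4$. The integral of $\sup|\delta|^4$ over these configurations is therefore $O(h^{4k+m-4})=O(h^{m+4\beta})$. Since $\varepsilon\le h^\beta$ and $m>4\beta$, collecting terms gives

$$H^2(\mathcal N_0,\mathcal N_1)\lesssim\lambda^2h^{m+4\beta}+\lambda^{n_0+1}.$$

There are $O(n/\lambda)$ cells, and so the total is $O(\lambda+n\lambda^{n_0})$, which tends to zero. As $a'$ is arbitrary, (3.5) gives the last exponent. □

When $\kappa_*>1/2$, the logarithmic loss in Theorem 3.2 can be avoided for any fixed smooth Sobolev test. Let $\mathbf t$ be a map from $\mathbb R^D$ into a Hilbert space whose derivatives of order at most $q_0$ are locally bounded. Put $\hat\mu=\hat\mu_{h_1}$ and

$$\hat T_n=n\|P_n(\mathbf t)-\hat\mu(\mathbf t)\|^2 .$$

In this statistic and in (2.1), $P_n$ and the factor $n$ may refer to the pooled sample.

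THEOREM 3.4. *If $\kappa_*>1/2$ then $\hat T_n^{1/2}-T_n^{1/2}\to0$ in probability, uniformly over the $P$ in $\mathcal P_k$ with $\mu_M(w^2)\le n^{-1/2}$. In particular, $\hat T_n$ and $T_n$ have the same limiting distribution under uniformity and under local alternatives $w=n^{-1/2}w_0$.*

PROOF. The bound on $w$ implies (2.4). Apply Proposition 2.2(c) to 1 and to $\langle\mathbf t,v\rangle$ for unit vectors $v$. By (2.3),

$$\|E\hat\mu(\mathbf t)-\mu_M(\mathbf t)\|\preceq\ell^k(\ell^k+n^{-1/4})+\varepsilon^2h_1^{2\beta}.$$

The right-hand side is smaller than $n^{-1/2}$ by a power of $n$, because $\kappa_*>1/2$ implies that $k>m/4$. By Proposition 2.2(a), the variance of $\hat\mu(\mathbf t)$ is $O(\varepsilon^2/n+\varepsilon^4h_1^{4\beta})=o(1/n)$. The result follows from the triangle inequality. □

REMARK. Theorems 3.1–3.3 identify the exponent of the minimax rate, but not its logarithmic factors. They assume noiseless observations and known $m$ and $k$. The thresholds in $S$ were chosen to simplify the proofs, and no claim is made about performance in small samples.

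## 4. Examples: positive reach, smoother manifolds and Rayleigh's test.

4.1. *Manifolds of positive reach.* For suitable $r_0$ and $L$, the class $\mathcal M_2$ contains all compact connected $m$-dimensional submanifolds of the unit ball, without boundary, whose reach [7] exceeds a given constant. Here

$$\kappa_*=\frac{4(m+2)}{m(m+4)},$$

which exceeds $1/2$ for $m\le6$ and is less than $1/2$ for $m\ge7$. Table 1 gives some values.

TABLE 1
*Separation exponents for $k=2$ and $\gamma\ge m/4$*

| | $m\le4$ | $m=5$ | $m=6$ | $m=7$ | $m=8$ | $m=10$ |
|---|---|---|---|---|---|---|
| Known manifold | 1/2 | 1/2 | 1/2 | 1/2 | 1/2 | 1/2 |
| Unknown manifold | 1/2 | 1/2 | 1/2 | 36/77 | 5/12 | 12/35 |
| Plug-in guarantee | 1/2 | 2/5 | 1/3 | 2/7 | 1/4 | 1/5 |

The metric $d_1$ is equivalent to the Wasserstein distance $W_1$. Since $\kappa_*>2/m$, its exponent is $\min\{1/2,2/m\}$ in every dimension, just as on a known domain.

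4.2. *Smoother manifolds.* Solving a quadratic inequality in $\beta$ shows that $\kappa_*>1/2$ if and only if

$$k>\max\Big\{\frac m4,\ 1+\frac{\sqrt5-1}8\,m\Big\}.\tag{4.1}$$

The second term in $\kappa_*$ is less than $2k/m$ only if $\beta(m-4)<m$, and is less than $1/2$ only if $m>4\beta$. These conditions are incompatible when $k\ge3$, and then

$$\kappa=\min\Big\{\frac12,\frac{2\min(\gamma,k)}m\Big\}.$$

4.3. *Rayleigh's test.* The choice $\mathbf t(x)=x$ compares the sample mean with the centroid of the support. By Theorem 3.4, under (4.1) this test has the same local power as if the centroid were known. If the inequality in (4.1) is strictly reversed then, by Theorem 3.3, there are displacements of the mean, larger than $n^{-1/2}$ by a power of $n$, against which no test has nontrivial uniform power. Thus the loss in high dimensions affects even the simplest Sobolev test.

## APPENDIX: PROOF OF PROPOSITION 2.2

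Write ave for the average over $j$. The consequences of (2.4) that are needed are collected first.

LEMMA A.1. *Assume (2.4), and let $n^{-1/(m+4\beta)}\le h\le1$. Let $F_j(z)$ and $\pi_j(z,z')$ be supported where their arguments have norm at most 6.*

(i) *If $\|F_j\|_{C^q}\lesssim1$ with $0<q\le k$, then $\mathrm{ave}\,|\int F_jw_j|\preceq\ell^q+n^{-1/4}$.*

(ii) *If $\|F_j\|_{C^\beta}\lesssim1$ and $\|F_j\|_{C^{\beta+m}}\lesssim h^{-m}$, then $\mathrm{ave}\,|\int F_jw_j|\preceq\ell^k+n^{-1/4}+h^{2\beta}$.*

(iii) *Suppose that $\pi_j$ vanishes for $|z-z'|>h$, and that its derivatives of order $i\le4m$ are $O(h^{-m-i})$. Then, regarding $\pi_j$ as an integral operator,*
$$\mathrm{ave}\,\|\pi_jw_j\|_2^2+\mathrm{ave}\,|\langle w_j,\pi_jw_j\rangle|\preceq\ell^{2k}+h^{2\beta}.$$

PROOF. Take a Littlewood–Paley decomposition $F=\sum_uF^u$ over dyadic $u\le1$, in which $F^u$ has frequencies at most $2/u$. Then $\|F^u\|_2\lesssim u^q\|F\|_{C^q}$ and $\int F^uw=\int F^u(\Gamma_u*w)$. Since $w$ is bounded, the average in (i) is $\preceq\sum_uu^q\min\{1,b(u)\}$. Splitting this sum at $u=n^{-1/m}$ gives (i).

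The average in (ii) is $\preceq\sum_uu^\beta\min\{1,(u/h)^m\}\,b(u)$. This gives (ii), because

$$b(h)\le\ell^k+h^\beta .$$

For (iii), split $w_j$ into a piece with frequencies $O(1/h)$ and dyadic pieces with frequencies of order $1/u$, where $u<h$. Their root mean square norms are $\preceq b(h)$ and $\preceq b(u)$, respectively. Schur's test shows that $\pi_j$ is bounded on $L^2$. Integration by parts gains a factor $(u/h)^{2m}$ for each variable that is restricted to frequencies of order $1/u$. Since $\sum_{u<h}(u/h)^{2m}b(u)\lesssim b(h)$, both averages are $\preceq b(h)^2$. □

*Sizes and variance.* The derivatives of $G_0$ of order at most $q_0$ are $O(A_j)$. The function $\chi_j$ depends smoothly on the squared distances to nearby centres, whose heights in the chart are $O(\ell)$. Hence $\partial_y\chi_j$ has $C^k$ norm $O(\ell)$ along each surface $y=\hat U+vR$ with $0\le v\le1$. The corresponding bound for $\partial_y\varphi$ is $O(A_j\ell/\Delta)$. Also, $D\mathcal J(\nabla\hat U)$ and its derivatives are $O(\ell)$. Lemma 2.1 therefore gives

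$$\|s_j\|_{C^k}\lesssim A_j\ell^k/\Delta\le A_j\varepsilon,\qquad|p_j|\lesssim A_j\varepsilon^2h^{-m}\mathbf 1(|z-z'|\le h).\tag{A.1}$$

Use the Hoeffding decomposition of $C(\varphi)$ and the bounded overlap of the charts. The linear part has variance $O(n^{-1}\varepsilon^2\ell^m\sum A_j^2)$, and the degenerate part has variance $O(n^{-2}\varepsilon^4h^{-m}\sum A_j^2)$. Since $n\ell^m\ge1$, this proves (a). Only the norms of the kernels have been used, and so $\varphi$ may be Hilbert-valued.

*Decomposition of the bias.* By (2.2) and integration by parts,

$$c(\varphi)=\theta\ell^m\sum_j\Big\{\int s_jJ+\frac12\int G_0|\nabla R|^2+O(A_j\ell^{2k})\Big\}.$$

In chart $j$, an observation has density $\theta\ell^m(1+w)J$. Recall that $\theta\hat V=1+O(\ell^k)$, $J=1+O(\ell^2)$ and $\varepsilon^2\ell^2=\ell^{2k}$. It follows that $EC(\varphi)-c(\varphi)$ is $\theta\ell^m$ times the sum over $j$ of

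$$\Big\{\iint p_j-\frac12\int G_0|\nabla R|^2\Big\}+\int s_jJw+2\iint p_j\,w(z)+\iint p_j\,w(z)w(z')+O(A_j\ell^{2k}).\tag{A.2}$$

In the terms that involve $p_j$, divide $R$ by $\varepsilon$ and $G_0$ by $A_j$ [or by $\max A_j$, for part (c)]. Multiply $R$ by a smooth cutoff that equals 1 on $|z|\le7$. Then $R$ has compact support and $\|R\|_{C^k}\lesssim1$.

*The term without $w$.* Put $\mathcal E(y)=\int G_0(z)|R(z+y)-R(z)|^2dz$. Then

$$\iint p_j=\frac1{2h^2}\int K(y)\mathcal E(hy)\,dy,\qquad\nabla^2\mathcal E(0)=2\int G_0|\nabla R|^2,$$

where $\nabla^2$ is the Laplacian. Apart from an additive constant, which $K$ annihilates, $\mathcal E$ is a sum of convolutions of pairs of compactly supported $C^k$ functions. By the Cauchy–Schwarz inequality, its Fourier transform has $L^1$ norm $O(\rho^{-2k})$ on $|\xi|\asymp\rho$. The moment conditions on $K$ give

$$\big|\hat K(h\xi)+\tfrac12h^2|\xi|^2\big|\lesssim\min\{|h\xi|^{2k+1},|h\xi|^2\}.$$

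Summing over dyadic $\rho$ shows that $\int K(y)\mathcal E(hy)\,dy=\frac12h^2\nabla^2\mathcal E(0)+O(h^{2k})$. When the normalization is undone, the term in braces in (A.2) is $O(A_j\varepsilon^2h^{2\beta})$. This proves (b).

*The terms with $w$.* By (A.1), (2.2) and Lemma A.1(i),

$$\mathrm{ave}\,\Big|\int s_jJw\Big|\preceq\ell^k\Delta^{-1}(\ell^k+n^{-1/4})\max_jA_j .$$

For the other two terms, write $R=R_1+R_2$, where $R_1$ is the convolution of $R$ with a smooth compactly supported kernel of bandwidth $h$ and order greater than $k$. Then

$$\|R_1\|_{C^q}\lesssim\max(1,h^{k-q}),\qquad\|R_2\|_\infty\lesssim h^k,\qquad\|R_2\|_{C^k}\lesssim1 .$$

Expanding the square in $p_j$ gives

$$p_j=\pi_0+h^{-1}\{R_2(z)-R_2(z')\}\cdot\pi_1+O(h^{2\beta-m})\mathbf 1(|z-z'|\le h).\tag{A.3}$$

Here $\pi_0$ and $\pi_1$ are obtained by multiplying $\frac14\{G_0(z)+G_0(z')\}h^{-m}K((z-z')/h)$ by $|X|^2$ and $2X$, respectively, where $X=\{R_1(z)-R_1(z')\}/h$. The derivatives of $\pi_0$ and $\pi_1$ of order $i\le q_0$ are $O(h^{-m-i})$. Since $h^{-1}\|R_2\|_\infty\lesssim h^\beta$, Lemma A.1(iii) gives

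$$\mathrm{ave}\,\Big|\iint p_j\,w(z)w(z')\Big|\preceq\ell^{2k}+h^{2\beta}.$$

For the term that is linear in $w$, integrate (A.3) with respect to $z'$. The last term contributes $O(h^{2\beta})$, and three functions of $z$ remain.

The first is $\int\pi_0\,dz'$. On substituting $z'=z-hy$, the quotient $X$ becomes $\int_0^1\nabla R_1(z-vhy)\,y\,dv$. As a function of $z$, this is bounded in $C^\beta$ and is $O(h^{-m})$ in $C^{\beta+m}$. Thus Lemma A.1(ii) applies.

The second is $h^{-1}\int R_2(z')\cdot\pi_1\,dz'$. Its derivatives of order $i$ are $O(h^{\beta-i})$, and so Lemma A.1(ii) applies again.

The third is $R_2(z)\cdot W(z)$, where $W=h^{-1}\int\pi_1\,dz'$. Substitute $z'=z-hy$, and expand $X$ and $G_0(z')$ about $z$ with integral remainders. The term of order $h^{-1}$ is odd in $y$ and vanishes because $K$ is even. Hence $W$ is an average of smooth multiples of the first and second derivatives of $R_1$. As $k\ge2$, it follows that $\|W\|_\infty\lesssim1$ and $\|W\|_{C^k}\lesssim h^{-k}$. Therefore

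$$\|R_2\cdot W\|_{C^k}\lesssim\|R_2\|_\infty\|W\|_{C^k}+\|R_2\|_{C^k}\|W\|_\infty\lesssim1,$$

and Lemma A.1(i) applies with $q=k$.

When the normalization is undone, the two terms of (A.2) that involve both $p_j$ and $w$ have average absolute value

$$\preceq\varepsilon^2(h^{2\beta}+\ell^k+n^{-1/4})\max_jA_j .$$

Since $\varepsilon^2\le\ell^k$, this proves (c). □
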